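\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,makecell}
\usepackage{pgfplots}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\tc}{t^{\cup}}
\newcommand{\tp}{t^{\sqcup}}

\begin{document}
\title{Tight Bounds for Hyperplane Range Queries\\ with Small and Large Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hyperplane query asks for the total weight of those points of a fixed $n$-point set in $\R^d$ that lie on a given hyperplane. In the semigroup model, $s$ partial sums are stored and every answer is assembled from at most $t$ of them. We prove that, in every fixed dimension, the optimal $t$ for linear storage is $n^{(d-1)/(d+1)}$ up to logarithmic factors. For idempotent semigroups and $2n^{d-1}\le s\le n^d$, it is $\Theta((n^d/s)^{1/(2d-1)})$. In these two ranges this closes the polynomial gap left by Erickson for $d\ge3$. For intermediate $s$ we improve both bounds, but they do not meet.
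\end{abstract}

\section{Introduction}
The semigroup arithmetic model was introduced by Fredman~\cite{fredman} and Yao~\cite{yao} to measure the cost of range searching. Each of $n$ given points carries a weight from a commutative semigroup. A \textit{storage scheme} keeps $s$ partial sums of the weights (called \textit{generators}), chosen so that the total weight of every query range is a sum of at most $t$ generators. The parameter $t$ is the \textit{query time}; finding the generators is free. For simplex ranges the tradeoff between $s$ and $t$ has long been known up to logarithmic factors. Here we study ranges defined by one linear equation, that is, \textit{hyperplane queries}. Erickson~\cite{erickson} determined their complexity in the plane. In dimension $d\ge3$, his lower bound differs polynomially from the upper bound inherited from simplices.

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$. A \textit{flat} is a nonempty affine subspace, and $\aff S$ is the smallest flat containing $S$. The dimension $d\ge2$ is fixed and implied constants may depend on it. The symbols $\widetilde O$ and $\widetilde\Theta$ hide powers of $\log n$.

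\begin{definition}\label{def:scheme}
Let $P\subset\R^d$ be finite. A family $\cF$ of subsets of $P$ is a \textit{$t$-cover scheme} if, for every hyperplane $H$, the set $H\cap P$ is a union of at most $t$ members of $\cF$. It is a \textit{$t$-partition scheme} if these members can always be chosen pairwise disjoint.
\end{definition}

For $s\ge n$, let $\tc_d(n,s)$ be the least $t$ such that every $n$-point set in $\R^d$ has a $t$-cover scheme with at most $s$ members. Define $\tp_d(n,s)$ in the same way for partition schemes. Clearly $\tc_d\le\tp_d$.

A partition scheme answers queries over every commutative semigroup. A cover scheme answers them over every \textit{idempotent} one, where $x+x=x$, such as $(\mathbb Z,\max)$. Lower bounds in this model concern \textit{faithful} semigroups, in which two identically equal linear forms involve the same variables; both $(\mathbb Z,+)$ and $(\mathbb Z,\max)$ are faithful. Over such a semigroup, the supports of the generators form a cover scheme. Hence the optimal query time over a faithful semigroup lies between $\tc_d$ and $\tp_d$, and equals $\tc_d$ in the idempotent case.

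\begin{definition}\label{def:section}
A nonempty set $S\subseteq P$ is a \textit{section} of $P$ if $S=P\cap\aff S$. Its \textit{rank} is $1+\dim\aff S$.
\end{definition}

For a hyperplane $H\subset\R^d$, the set $H\cap P$ is empty or is a section of rank at most $d$. If the rank equals $d$, we say that $H$ is \textit{spanned} by $P$. A hyperplane \textit{splits} a set if it contains some, but not all, of its points.

\subsection{Related Work}
Chazelle~\cite{chazelle} proved that simplex queries require time $\Omega(n/(s^{1/d}\log n))$. Halfspace queries were studied in~\cite{bcp,amx}, and the area is surveyed in~\cite{survey}. These lower bounds use random points, for which hyperplane queries are trivial.

Hyperplane queries depend instead on incidences. In the plane, it is enough to store the single points and the rich lines, which are few by the Szemer\'edi--Trotter theorem~\cite{st}. In higher dimensions rich hyperplanes can be too numerous to store. Elekes and T\'oth~\cite{et} showed that $O(n^d/q^{d+1}+n^{d-1}/q^{d-1})$ hyperplanes contain at least $q$ points each, provided that no smaller flat holds more than a small constant fraction of these points. Both this proviso and the second term are necessary.

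If $m$ queries are known in advance, the problem becomes one of decomposing the incidence graph into complete bipartite graphs~\cite{bk,do}. Such decompositions depend on the queries, and what is bounded is their total size. Dense incidence graphs without large complete bipartite subgraphs~\cite{bk,bcv,sudakov} give lower bounds for our problem as well, but for $d\ge3$ they do not reach the linear-storage bound proved below. Complete bipartite subgraphs of incidence graphs were studied by Apfelbaum and Sharir~\cite{as}. Recently Adibelli and Tomon~\cite{at} improved on the exponent given by range searching methods for a different quantity, the discrepancy of hyperplanes.

For $2n\le s\le n^d$, the bounds on record are the following:
\begin{enumerate}
\item $\tp_d(n,s)=\widetilde O\big((n^d/s)^{1/d}\big)$, \cite{matousek93};
\item $\tc_d(n,s)=\Omega\big((n^d/s)^{2/(d(d+1))}\big)$, \cite{erickson};
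\item $\tc_2(n,s)$ and $\tp_2(n,s)$ are $\Theta\big((n^2/s)^{1/3}\big)$, \cite{erickson}.
\end{enumerate}

\subsection{Our contribution}
We give two constructions of storage schemes and two lower bounds. They are listed in Table~\ref{tab:summary}.

\begin{table}[h]
\caption{Query Time for Hyperplanes in $\R^d$}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.7}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|}
\hline
Result & Storage $s$ & Bound \\
\hline
Theorem~\ref{thm:partition} & $2n\le s\le n^d$ & $\tp_d=\widetilde O\big((n^d/s)^{\frac1{d+1}}\big)$\\
\hline
Theorem~\ref{thm:cover}(a) & $2n^{d-1}\le s\le n^d$ & $\tc_d=O\big((n^d/s)^{\frac1{2d-1}}\big)$\\
\hline
Theorem~\ref{thm:cover}(b) & $4n\le s\le 2n^{d-1}$ & $\tc_d=\widetilde O\big(n^{\frac1{2d-1}}(n^{d-1}/s)^{\frac1d}\big)$\\
\hline
Theorem~\ref{thm:lower}(a) & $s\ge n$ & $\tc_d=\Omega\big((n^2/s)^{\frac{d-1}{d+1}}\big)$\\
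\hline
Theorem~\ref{thm:lower}(b) & $s\ge n$ & $\tc_d=\Omega\big((n^d/s)^{\frac1{2d-1}}\big)$\\
\hline
\end{tabular}
\end{table}

Thus, for $2n\le s=\widetilde O(n)$, the optimal query time over every faithful semigroup is
\begin{equation}\label{eq:linear}
\widetilde\Theta\big(n^{(d-1)/(d+1)}\big).
\end{equation}
For $2n^{d-1}\le s\le n^d$, the optimal query time over every faithful idempotent semigroup is
\begin{equation}\label{eq:large}
\Theta\big((n^d/s)^{1/(2d-1)}\big).
\end{equation}
In particular, hyperplane queries are polynomially easier than simplex queries in every dimension. Moreover, for $d\ge3$ no single law $st^a=n^d$ describes $\tc_d$, since \eqref{eq:linear} requires $a=d+1$ and \eqref{eq:large} requires $a=2d-1$. Figure~\ref{fig:three} shows the exponents for $d=3$.

\begin{figure}
\centering
\begin{tikzpicture}
\begin{axis}[width=\columnwidth,height=6.4cm,xmin=1,xmax=3,ymin=0,ymax=0.7,
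xlabel={$\sigma$, storage $s=n^\sigma$},ylabel={$\tau$, query time $t=n^\tau$},
legend pos=north east,legend style={font=\footnotesize}]
\addplot[red,thick,dashed] coordinates {(1,0.6667) (3,0)};
\addlegendentry{Upper bound \cite{matousek93}}
\addplot[blue,thick,mark=*] coordinates {(1,0.5) (1.4,0.4) (2,0.2) (3,0)};
\addlegendentry{Theorems \ref{thm:partition} and \ref{thm:cover}}
\addplot[black,thick] coordinates {(1,0.5) (1.3333,0.3333) (3,0)};
\addlegendentry{Theorem \ref{thm:lower}}
\addplot[brown,thick,dashed] coordinates {(1,0.3333) (3,0)};
\addlegendentry{Lower bound \cite{erickson}}
\end{axis}
\end{tikzpicture}
\caption{Bounds on the exponent of $\tc_3(n,s)$}
\label{fig:three}
\end{figure}

\subsection{Outline}
Section~\ref{sec:partition} contains the main construction, a partition scheme obtained from a moment inequality for sections. Section~\ref{sec:cover} builds cover schemes by partitioning the dual space. The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} states what remains open.

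\section{Construction of Partition Schemes}\label{sec:partition}
We first build a small family from partition trees, and then add the sections that it handles badly. To count these sections we count tuples of points inside the cells of a partition, as in~\cite{et}, and treat smaller flats by generic projection, as in~\cite{as,at}. The new ingredient is a stopping rule that selects the cell size separately for each part of each hyperplane. In this section implied constants may depend on the rank bound $k$, and $L:=\log_2(2n)$.

\begin{definition}\label{def:cost}
Let $\cF$ be a family of subsets of $P$ containing all singletons. The \textit{cost} $\kappa(X)$ of $X\subseteq P$ is the least number of pairwise disjoint members of $\cF$ whose union is $X$. The \textit{margin} $\mu(S)$ of a section $S$ is the minimum of $|S\setminus T|$, where $T\subsetneq S$ is a section or is empty. The \textit{reduced cost} of $S$ is
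$$
\rho(S):=\min\{\kappa(S),\mu(S)\}.
$$
\end{definition}

Enlarging $\cF$ does not increase $\kappa$ or $\rho$. Reduced costs control costs in the following way.

\begin{lemma}\label{lem:peel}
If $T$ is a section of rank $i$, then
$$
\kappa(T)\le i\cdot\max\{\rho(S): S\subseteq T\text{ is a section}\}.
$$
\end{lemma}
\begin{proof}
If $\rho(T)=\kappa(T)$, there is nothing to prove. Otherwise $\rho(T)=|T\setminus T'|$, where $T'\subset T$ is empty or is a section of smaller rank. Using singletons for $T\setminus T'$ gives $\kappa(T)\le\kappa(T')+\rho(T)$, and we finish by induction on $i$.
\end{proof}

The next lemma is a form of Chan's optimal partition tree~\cite{chan}. It is derived from his theorem in the Appendix.

\begin{lemma}\label{lem:tree}
For every $k\ge2$ there are constants $\beta\ge4$ and $B$ with the following property. Every $n$-point set $P\subset\R^k$ has partitions $\Pi_0,\ldots,\Pi_h$, $h\le L$, where $\Pi_0=\{P\}$ and $\Pi_h$ consists of singletons, such that
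\begin{enumerate}
\item each class of $\Pi_\ell$ has at most $Bn/\beta^\ell$ points and, for $\ell<h$, is a union of at most $B$ classes of $\Pi_{\ell+1}$;
\item each hyperplane spanned by $P$ splits at most $BL\beta^{\ell(k-1)/k}$ classes of $\Pi_\ell$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:moment}
Let $k\ge1$ and $c_k:=(k-1)(k+4)$. Every $n$-point set $P$ in a Euclidean space of any dimension has a family $\cF$, containing all singletons, such that every point lies in $O(L^{k-1})$ members and, for each $i\in[k]$,
\begin{equation}\label{eq:moment}
\sum_{S}\rho(S)^{i+1}=O\big(n^iL^{c_k}\big),
\end{equation}
where $S$ ranges over the sections of rank $i$.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=1$ the singletons suffice. Let $k\ge2$. A generic affine map to $\R^k$ keeps every affinely independent set of at most $k+1$ points of $P$ independent. It therefore preserves the sections of rank at most $k$ and their ranks, so we may assume that $P\subset\R^k$. Below, $H$ always denotes a hyperplane spanned by $P$.

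\textit{The family.} View the classes from Lemma~\ref{lem:tree} as the nodes of a rooted tree, and write $D\preceq C$ if $D$ is $C$ or a descendant of $C$. Apply the induction hypothesis for $k-1$ to every node $D$. This gives a family $\cF_D$, with cost $\kappa_D$ and with reduced cost $\rho_D$ on the sections of $D$. Let $\cF$ consist of all nodes and all members of the families $\cF_D$.

A point lies in $h+1$ nodes, and hence in $O(L^{k-1})$ members of $\cF$. Since $\cF_P\subseteq\cF$, the bound \eqref{eq:moment} holds for $i<k$. It remains to bound $\sum_H\rho(H\cap P)^{k+1}$.

\textit{A weighted count of tuples.} A \textit{witness below} a node $A$ is a pair $(D,S)$, where $D\preceq A$ and $S$ is a section of $D$ of some rank $i=i(S)\le k-1$. For $S\subset H$, let $m_A(H,S)$ be the number of tuples in $A^{k-i}$ which, together with $S$, span $H$. A tuple spans at most one hyperplane with $S$, so
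$$
\sum_{H\supset S} m_A(H,S)\le|A|^{k-i}.
$$
Define
$$
W_A(H):=\sum_{(D,S)}\rho_D(S)^{i(S)+1}\,m_A(H,S),
$$
where the sum is over the witnesses below $A$ with $S\subset H$. The induction hypothesis and the inequality $\sum_{D\preceq A}|D|\le(h+1)|A|$ give
\begin{align}
\sum_HW_A(H)&\le\sum_{D\preceq A}\sum_{i=1}^{k-1}|A|^{k-i}\cdot O\big(|D|^iL^{c_{k-1}}\big)\notag\\
&=O\big(|A|^kL^{c_{k-1}+1}\big).\label{eq:total}
\end{align}

\textit{The stopping rule.} For a node $C$ and a flat $G$ of dimension at most $k-2$, let $\varphi_C(G)$ be the maximum of $\rho_D(S)$ over the witnesses $(D,S)$ below $C$ with $S\subseteq G$. Put $\varphi_C(G)=0$ if there is no such witness. We call $C$ \textit{thin} for $H$ if some flat $G\subset H$ of dimension at most $k-2$ satisfies
\begin{equation}\label{eq:thin}
|(H\cap C)\setminus G|\le\varphi_C(G).
\end{equation}
Lemma~\ref{lem:peel}, applied to $\cF_C$, gives $\kappa_C(G\cap C)\le(k-1)\varphi_C(G)$. Therefore \eqref{eq:thin} implies
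\begin{equation}\label{eq:thincost}
\kappa(H\cap C)\le k\,\varphi_C(G).
\end{equation}

Given $H$, explore the tree from the root. A visited node is \textit{terminal} if it is thin for $H$ or is not split by $H$. Otherwise it is \textit{open}, and we visit all its children. Singletons are never split, so the terminal nodes partition $P$. We distinguish two kinds of hyperplanes.

\textit{Hyperplanes for which the root is terminal.} At most one $H$ contains $P$, and its cost is $1$. For any other $H$ of this kind the root is thin. Take $G$ as in \eqref{eq:thin} and a witness $(D,S)$, with $S$ of rank $i$, attaining $\varphi_P(G)$. Writing $\mu=\mu(H\cap P)$, we have
$$
\mu\le|(H\cap P)\setminus G|\le\rho_D(S).
$$
Extend $\aff S$ to $H$ by adding $k-i$ points of $H\cap P$ in turn, each outside the flat obtained so far. By the definition of the margin, there are at least $\mu$ choices at every step. Hence $m_P(H,S)\ge\mu^{k-i}$ and
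$$
\rho(H\cap P)^{k+1}\le\mu^{k+1}\le\rho_D(S)^{i+1}m_P(H,S)\le W_P(H).
$$
By \eqref{eq:total}, these hyperplanes contribute $O(n^kL^{c_{k-1}+1})$ in total.

\textit{Hyperplanes for which the root is open.} Let $A$ be an open node, and let $C$ be a terminal child of $A$ that meets $H$. There is a witness $(D,S)$ below $C$ with $S\subset H$ and
$$
\kappa(H\cap C)\le k\,\rho_D(S).
$$
If $C$ is thin, this is \eqref{eq:thincost}. Otherwise $C\subset H$, the left side equals $1$, and we take $D=S$ to be any leaf below $C$.

Let $i$ be the rank of $S$. The node $A$ is not thin. Consequently every flat $G$ of dimension at most $k-2$ with $S\subseteq G\subset H$ satisfies
$$
|(H\cap A)\setminus G|>\varphi_A(G)\ge\rho_D(S).
$$
Extending $\aff S$ to $H$ by points of $A$, we obtain $m_A(H,S)\ge\rho_D(S)^{k-i}$. Thus
$$
\kappa(H\cap C)^{k+1}\le k^{k+1}\rho_D(S)^{i+1}m_A(H,S).
$$
Different children of $A$ give different witnesses, and so
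\begin{equation}\label{eq:children}
\sum_{C}\kappa(H\cap C)^{k+1}\le k^{k+1}W_A(H),
\end{equation}
where $C$ ranges over the terminal children of $A$.

For $0\le\ell<h$, let $K_\ell(H)$ be the sum of $\kappa(H\cap C)$ over the terminal nodes $C\in\Pi_{\ell+1}$. The parents of these nodes are split by $H$, so the sum has at most $B^2L\beta^{\ell(k-1)/k}$ terms. H\"older's inequality and \eqref{eq:children} yield
$$
K_\ell(H)^{k+1}\le O\big(L^k\beta^{\ell(k-1)}\big)\sum_{A\in\Pi_\ell}W_A(H).
$$
Now sum over $H$, using \eqref{eq:total} and
$$
\sum_{A\in\Pi_\ell}|A|^k\le n\,(Bn/\beta^\ell)^{k-1}.
$$
The powers of $\beta$ cancel, and we get
$$
\sum_HK_\ell(H)^{k+1}=O\big(n^kL^{c_{k-1}+k+1}\big).
$$
Finally, $\rho(H\cap P)\le\kappa(H\cap P)\le\sum_{\ell<h}K_\ell(H)$. By H\"older's inequality again, the hyperplanes of this kind contribute at most
$$
h^k\sum_{\ell<h}\sum_HK_\ell(H)^{k+1}=O\big(n^kL^{c_{k-1}+2k+2}\big).
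$$
Since $c_k=c_{k-1}+2k+2$, the bound \eqref{eq:moment} holds for $i=k$.
\end{proof}

Lemma~\ref{lem:peel} and Proposition~\ref{prop:moment} together give the partition scheme.

\begin{theorem}\label{thm:partition}
Let $k\ge2$ and $2n\le s\le n^k$. Every $n$-point set in a Euclidean space has a family of at most $s$ subsets such that every section of rank at most $k$ is a disjoint union of
$$
O\big((n^k/s)^{1/(k+1)}\log^{2k+1}n\big)
$$
members. In particular, $\tp_d(n,s)=\widetilde O\big((n^d/s)^{1/(d+1)}\big)$.
\end{theorem}
\begin{proof}
Take $\cF$ from Proposition~\ref{prop:moment} and put
$$
y:=\big(C n^kL^{c_k}/s\big)^{1/(k+1)}\ge1,
$$
where $C$ is a large constant. Let $\cF'$ consist of all sections of rank at most $k$ whose reduced cost exceeds $y$. If $y>n$, there are none. Otherwise \eqref{eq:moment} gives
$$
|\cF'|\le\sum_{i=1}^kO\big(n^iL^{c_k}/y^{i+1}\big)=O\big(n^kL^{c_k}/y^{k+1}\big),
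$$
which is at most $s/4$ when $C$ is large enough. With respect to $\cF\cup\cF'$, every section of rank at most $k$ has reduced cost at most $y$. By Lemma~\ref{lem:peel}, its cost is at most $ky$.

Every point lies in at most $u=O(L^{k-1})$ members of $\cF$, so at most $n/4$ members of $\cF$ have $4u$ or more points. Keep these members, the singletons and $\cF'$, which makes at most $5n/4+s/4\le s$ sets. A discarded member can be replaced by fewer than $4u$ singletons. The cost is thus at most $4uky$, and it remains to note that $c_k/(k+1)+k-1\le2k+1$.
\end{proof}

Two configurations show the roles of the two terms in the reduced cost.

\begin{example}
Let $d=3$. First take a planar grid of $n/2$ points and $n/2$ generic points outside its plane. For $2\le q\ll\sqrt n$, the grid has $\Theta(n^2/q^3)$ lines with at least $q$ points. Joining them to the outside points gives $\Theta(n^3/q^3)$ rich planes, more than the budget $n^3/q^4$ for query time $q$. Each of these planes has margin $1$, so none is added to $\cF'$. It is answered through its line and one singleton.

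Next take $n/q$ generic parallel lines with $q$ points on each. Their pairs span $\Theta(n^2/q^2)$ planes of margin $q$. For $q=n^{2/3}$, the fourth powers of these margins add up to $\Theta(n^{10/3})$, so \eqref{eq:moment} would fail with $\mu$ in place of $\rho$. Here it is the cost in $\cF$ that is small for most of the planes.
\end{example}

\section{Construction of Cover Schemes}\label{sec:cover}
When overlaps are allowed, a hyperplane can be covered by its intersections with a few other hyperplanes. We find them with Matou\v{s}ek's partition theorem~\cite{matousek92}, which implies the following. For integers $2\le M<N$, any $N$ points in $\R^d$ can be partitioned into classes of sizes between $M$ and $2M-1$ so that every hyperplane splits $O((N/M)^{1-1/d})$ classes. The count below is a covering analogue of the incidence bound for points in $\R^3$ with no three collinear~\cite{egs,bk}.

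\begin{lemma}\label{lem:dual}
Let $P\subset\R^d$ have $n$ points, and let $M\ge2$ and $y\ge1$ be integers. Call a hyperplane $H$ exceptional if $H\cap P$ is not a union of at most $2M$ sections of rank less than $d$ and at most $y$ singletons. The number of exceptional hyperplanes is at most
$$
\max\big\{n,\;C_d\,n^d/(y^dM^{d-1})\big\},
$$
where $C_d\ge1$ depends only on $d$.
\end{lemma}
\begin{proof}
Exceptional hyperplanes are spanned by $P$, so their number $N$ is finite. If $M\ge n$, there are none, since singletons are sections of rank $1$. We may therefore assume that $N>n>M$.

Choose coordinates in which every exceptional hyperplane has an equation $z=\langle u,x\rangle+c$, where $(x,z)\in\R^{d-1}\times\R$. Represent it by the point $(u,c)\in\R^d$. The hyperplanes through a fixed point $p$ are then represented by the points of a hyperplane $p^*$. Apply the partition theorem to the $N$ representatives.

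Let $H$ belong to the class $\cD$. Call $p\in H\cap P$ \textit{private} to $H$ if no other hyperplane of $\cD$ contains $p$. The remaining points of $H\cap P$ form the union of the fewer than $2M$ sets $H\cap H'\cap P$ with $H'\in\cD\setminus\{H\}$. Each of these sets is empty or is a section of rank less than $d$. As $H$ is exceptional, it has more than $y$ private points.

A point $p$ is private to at most one hyperplane of $\cD$. If it is private to one, then $p^*$ splits $\cD$, because $|\cD|\ge2$. Counting private points in two ways gives
$$
Ny\le n\cdot O\big((N/M)^{1-1/d}\big),
$$
that is, $N=O(n^d/(y^dM^{d-1}))$.
\end{proof}

\begin{theorem}\label{thm:cover}
(a) For $2n^{d-1}\le s\le n^d$,
$$
\tc_d(n,s)=O\big((n^d/s)^{1/(2d-1)}\big).
$$
(b) For $d\ge3$ and $4n\le s\le2n^{d-1}$,
$$
\tc_d(n,s)=\widetilde O\big(n^{1/(2d-1)}(n^{d-1}/s)^{1/d}\big).
$$
\end{theorem}
\begin{proof}
(a) Store all sections of rank less than $d$. Each is determined by a tuple in $P^{d-1}$, so there are at most $n^{d-1}\le s/2$ of them. Apply Lemma~\ref{lem:dual} with
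$$
M=y=\big\lceil(2C_dn^d/s)^{1/(2d-1)}\big\rceil\ge2,
$$
and store $H\cap P$ for each of the at most $s/2$ exceptional hyperplanes. The result is a $3M$-cover scheme.

(b) Put $K:=(2n^{d-1}/s)^{1/d}\ge1$. Theorem~\ref{thm:partition} with $k=d-1$ gives a family of at most $s/2$ sets, including all singletons, in which every section of rank less than $d$ has cost $\widetilde O(K)$. Apply Lemma~\ref{lem:dual} with $M=\lceil(C_dn)^{1/(2d-1)}\rceil$ and $y=\lceil MK\rceil$. Since
$$
C_dn^d/(y^dM^{d-1})\le n^{d-1}/K^d=s/2,
$$
we can again store $H\cap P$ for every exceptional $H$. Every other hyperplane needs at most $2M\cdot\widetilde O(K)+y$ members.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
Both lower bounds use the elongated grid of Elekes~\cite{elekes}, whose higher-dimensional versions appear in~\cite{as,ac}. For the second one we thin out the grid along a moment curve modulo a prime, a device that goes back to Erd\H{o}s (see~\cite{roth}) and is used for incidences in~\cite{bk}.

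\begin{theorem}\label{thm:lower}
For $s\ge n$,
\begin{align*}
\text{(a)}\quad&\tc_d(n,s)=\Omega\big((n^2/s)^{(d-1)/(d+1)}\big),\\
\text{(b)}\quad&\tc_d(n,s)=\Omega\big((n^d/s)^{1/(2d-1)}\big).
\end{align*}
\end{theorem}
\begin{proof}
Given positive integers $a,b$ and a set $X\subseteq[a]^{d-1}$, put $P:=X\times[dab]$. Consider the $N=ab^d$ hyperplanes
\begin{equation}\label{eq:grid}
z=\langle u,x\rangle+c,\qquad u\in[b]^{d-1},\quad c\in[ab].
\end{equation}
Each contains exactly one point of $P$ above every $x\in X$. A cover scheme restricts to any subset of its point set. Hence, if $|P|\le n$, then $P$ has a $t$-cover scheme $\cF$ with $|\cF|\le s$, where $t=\tc_d(n,s)$.

(a) Let $a:=\lfloor(n^2/(8d^2s))^{1/(d+1)}\rfloor$. If $a=0$, the claim follows from $t\ge1$. Otherwise take $X=[a]^{d-1}$ and $b:=\lfloor n/(da^d)\rfloor$, so that $|P|\le n$. From $s\ge n$ we get $da^{d+1}\le n$. Therefore $b\ge a$ and $b\ge n/(2da^d)$, which gives
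\begin{equation}\label{eq:budget}
a^{d-1}b^2\ge\frac{n^2}{4d^2a^{d+1}}\ge2s.
\end{equation}

Suppose that $S\in\cF$ has at least two points and lies in one of the hyperplanes \eqref{eq:grid}. The projection of $S$ to $X$ is injective, and its affine hull has some dimension $i\ge1$. A flat of dimension $j$ contains at most $q^j$ points of $[q]^{d-1}$, since some $j$ coordinates determine its points. Thus $|S|\le a^i$. For the hyperplanes \eqref{eq:grid} containing $S$, the vector $u$ lies in a flat of dimension $d-1-i$ and determines $c$, so there are at most $b^{d-1-i}$ of them. Consequently $S$ covers at most $a^ib^{d-1-i}\le ab^{d-2}$ incidences.

There are $Na^{d-1}=a^db^d$ incidences in total. By \eqref{eq:budget}, members with at least two points cover at most $sab^{d-2}\le a^db^d/2$ of them. The others must be covered by singletons, and each hyperplane uses at most $t$ of those. It follows that $t\ge a^{d-1}/2$.

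(b) Let $w:=(n^d/s)^{1/(2d-1)}/(2d)$. We may assume that $w\ge2$. Choose a prime $a\in[w/2,w]$ and put
$$
X:=\{(j,j^2,\ldots,j^{d-1})\bmod a:\ j\in[a]\},
$$
with residues taken in $[a]$. Any $d$ points of $X$ are affinely independent, because the corresponding Vandermonde determinant is nonzero modulo $a$. Hence two distinct hyperplanes \eqref{eq:grid} share at most $d-1$ points of $P$.

Take $b:=\lfloor n/(da^2)\rfloor$, so that $|P|=da^2b\le n$. From $s\ge n$ we get $da^2\le n$, and therefore $b\ge n/(2da^2)$. Thus
$$
N\ge\frac{n^d}{(2d)^da^{2d-1}}\ge(2d)^{d-1}s>s.
$$
A member of $\cF$ with at least $d$ points lies in at most one hyperplane \eqref{eq:grid}. Since $N>s$, some hyperplane \eqref{eq:grid} contains no such member. Its $a$ points must be covered by sets of size at most $d-1$, so $t\ge a/(d-1)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have determined the semigroup complexity of hyperplane queries in every fixed dimension in two ranges: up to logarithmic factors for near-linear storage, and up to constant factors for idempotent semigroups with $s\ge2n^{d-1}$. We have not determined the whole tradeoff. For $d\ge3$ and $s=n^\sigma$ with $1<\sigma<d-1$, a polynomial gap remains. The first open question is whether $s=\widetilde O(n^2/t^2+n^3/t^5+n)$ suffices for a $t$-cover scheme in $\R^3$. It is also open whether \eqref{eq:large} can be attained by partition schemes, and whether the logarithmic factors in \eqref{eq:linear} can be removed.

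\appendix
\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We use the following refinement theorem of Chan~\cite[Section~3]{chan}. Consider $n$ points in general position and $m$ hyperplanes in $\R^k$. Suppose that the points are covered by at most $r$ disjoint simplices, each containing at most $2n/r$ points, and that each hyperplane crosses at most $\lambda$ of the simplices. Let $\beta\ge4$ and $\beta r\le n$. Then every simplex can be subdivided into $O(\beta)$ simplices, at most $\beta r$ in total, each containing at most $2n/(\beta r)$ points, so that each hyperplane crosses
$$
O\big((\beta r)^{1-\frac1k}+\beta^{1-\frac1{k-1}}\lambda+\beta\log(2r)\log(2m)\big)
$$
of them. The implied constants depend only on $k$.

For each hyperplane $H$ spanned by $P$, take two parallel hyperplanes $H^+$ and $H^-$ on opposite sides of $H$. Choose them so close to $H$ that the closed slab between them contains no point of $P\setminus H$. This gives $m\le2n^k$ hyperplanes, none of which meets $P$. Perturb $P$ into general position without moving any point onto or across one of them. If $H$ splits a subset of $P$, then $H^+$ or $H^-$ strictly separates two points of the perturbed subset, and so crosses every simplex containing it.

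Let $h:=\lfloor\log_\beta n\rfloor+1\le L$. Starting from one simplex, apply the theorem to the perturbed points with $r=1,\beta,\ldots,\beta^{h-2}$. The nonempty simplices define $\Pi_0,\ldots,\Pi_{h-1}$. Classes of $\Pi_{h-1}$ have fewer than $2\beta$ points, and we let $\Pi_h$ consist of the singletons. Property 1) follows.

Let $\lambda_\ell$ be the largest number of simplices of level $\ell$ crossed by one of the $m$ hyperplanes, and put $\theta:=\beta^{(k-1)/k}$. Fix $\beta$ so large that the middle term of Chan's bound, including its constant, is at most $\theta\lambda/2$. Since $\log(2\beta^\ell)=O(\theta^\ell)$ and $\log(2m)=O(L)$, we have
$$
\lambda_{\ell+1}\le\tfrac12\theta\lambda_\ell+O(L\theta^\ell).
$$
Together with $\lambda_0\le1$, this gives $\lambda_\ell=O(L\theta^\ell)$. A spanned hyperplane splits at most $2\lambda_\ell$ classes of $\Pi_\ell$ for $\ell<h$, and none of $\Pi_h$. This proves property 2).
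\end{proof}
\end{document}
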